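\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand\fS{\mathfrak S}
\newcommand\cT{\mathcal T}
\newcommand\E{\mathbb E}
\newcommand\PP{\mathbb P}
\newcommand\bpi{\boldsymbol\pi}
\newcommand\hh{\mathbf h}
\newcommand\be{\mathbf e}
\newcommand\old{\mathsf o}
\newcommand\new{\mathsf n}
\newcommand\ind[1]{\mathbf 1\{#1\}}
\newcommand\dto{\overset{\mathrm d}{\longrightarrow}}
\newcommand\gs{\sigma}
\newcommand\gd{\delta}
\newcommand\gl{\lambda}
\newcommand\gL{\Lambda}
\newcommand\eps{\varepsilon}
\newcommand\bchi{\bar\chi}
\DeclareMathOperator{\dep}{dep}
\DeclareMathOperator{\lis}{lis}
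\DeclareMathOperator{\inv}{inv}

\title{Patterns in random permutations avoiding the pattern 1342}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\pi$ be a uniformly random 1342-avoiding permutation of length $n$.
For every 1342-avoiding pattern $\sigma$, the expected number of occurrences
of $\sigma$ in $\pi$ is shown to be asymptotic to a positive constant times
$n^{\lambda(\sigma)/4}$, where the integer $\lambda(\sigma)$ is given by an
explicit recursion. This also determines the order of all mixed moments.
We then find the scaling limit of $\pi$: its left-to-right minima deviate from
the antidiagonal by $n^{3/4}$ times a random continuous function built from
$3/2$-stable processes. We obtain limit laws, with all moments, for the
longest increasing subsequence, for all patterns of length at most three, and
for all 132-avoiding patterns. For $\sigma=3142$ there is no such law.
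\end{abstract}

\maketitle

\section{Introduction}\label{Sintro}

Write $\fS_n$ for the set of permutations of $\{1,\dots,n\}$. For
$\gs\in\fS_k$ and $\pi\in\fS_n$, let $n_\gs(\pi)$ be the number of
\emph{occurrences} of $\gs$ in $\pi$, that is, of subsequences of $\pi$ that
are order-isomorphic to $\gs$. When there are none, $\pi$ \emph{avoids} $\gs$.
The $\tau$-avoiding permutations of length $n$ form the set $\fS_n(\tau)$, and
$\fS_*(\tau):=\bigcup_{n\ge1}\fS_n(\tau)$.

How often does $\gs$ occur in a uniformly random element $\bpi_{\tau,n}$ of
$\fS_n(\tau)$? Cooper \cite{Cooper} asked for the mean, and Janson, Nakamura
and Zeilberger \cite{JNZ} for the distribution. For $|\tau|=3$ the asymptotic
answer is known. Following work on the mean by B\'ona \cite{BonaAbs} and
others, Janson \cite{J132} proved that
\begin{equation}\label{janson}
 n^{-(|\gs|+D(\gs))/2}\,n_\gs(\bpi_{132,n}),\qquad \gs\in\fS_*(132),
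\end{equation}
converges with all moments to a positive functional of a Brownian excursion.
Here $D(\gs)$ is the number of left-to-right minima of $\gs$, which for these
$\gs$ is one more than the number of descents. The case $\tau=321$ is treated
in \cite{J321}, and the other patterns of length 3 follow by symmetry.

Longer $\tau$ are singled out in \cite{J132} as a much harder problem. For
monotone $\tau$, Hoffman, Rizzolo and Slivken \cite{HRS} showed that the
permutation fluctuates on the scale $n^{1/2}$ and converges to a traceless
Dyson Brownian bridge. Hohmeier and Slivken \cite{HS} found the first-order
shape for a family of patterns that are Wilf-equivalent to monotone ones.
There are also results for several classes defined by more than one forbidden
pattern, see e.g.\ \cite{BBFGP,Jmulti}.

This paper treats $\tau=1342$, which is not Wilf-equivalent to a monotone
pattern. B\'ona \cite{Bona} enumerated this class through a connection with
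planar maps, and his formula gives
\begin{equation}\label{bona}
 |\fS_n(1342)|\sim \frac{64}{243\sqrt\pi}\,8^n n^{-5/2}.
\end{equation}
As far as we know, even the orders of the number of non-inversions and of the
longest increasing subsequence have not been determined before. They turn out
to be $n^{7/4}$ and $n^{3/4}$. We solve the asymptotic form of Cooper's
problem for this $\tau$ and every $\gs$. We also find the scaling limit of the
permutation, and prove the analogue of \eqref{janson} for the same patterns
$\gs$ and for $\gs=132$. Finally, we show that this analogue is false for some
other $\gs$.

\begin{remark}\label{Rcredit}
Several ingredients come from earlier work. Our left-to-right description of
$\fS_n(1342)$ is the interval stack used by \'Ulfarsson \cite{Ulf}; related
descriptions are in \cite{BE,AHPSV}. It leads to the recursion that also
governs the peeling of bipartite planar maps, and the conditioned random walk
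in Section~\ref{Swalk} is the one introduced in that setting by Budd
\cite{Budd}. Scaling limits of peeling trees and of similar trees with a large
root label are studied in \cite{BCK,BBCK,BCR,CC}. Our limit should be regarded
as a version with unit mass of the Brownian growth-fragmentation tree in those
papers, and we do not claim it as a new object. Since we need to condition on
the size and to control moments, we give a direct construction and proof.
Chapuy \cite{Chapuy} found the exponent $3/4$, and up to a scale factor the
moments \eqref{hmom} below, for the height of a random point in a Tamari
interval.
\end{remark}

\section{Main results}\label{Sresults}

Let $\bpi_n:=\bpi_{1342,n}$. We begin by defining the exponents.

A \emph{type} is a pair $\theta=(\rho,d)$, where $\rho$ is a permutation of
length $k$ and $0\le d\le k$. The $d$ largest entries of $\rho$ are called
\emph{old} and the others \emph{new}. A subword of a type is again a type,
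each entry keeping its status; in particular, $\theta^-$ denotes $\theta$
without its first entry. The types of length one are $\old:=(1,1)$ and
$\new:=(1,0)$. A \emph{cut} of $\theta$ is a division into a nonempty prefix
$\theta'$ and a nonempty suffix $\theta''$ such that every old entry of
$\theta''$ is larger, and every new entry of $\theta''$ is smaller, than all
entries of $\theta'$.

Put $\chi(\old):=1$ and $\chi(\new):=3$. For $k\ge2$, let $\chi(\theta)$ be
$\ind{d=0}$ plus the maximum of the following numbers, with
$\max\emptyset=-\infty$:
\begin{itemize}
\item[(R1)] $\chi(\rho,d+1)$, if $d<k$;
\item[(R2)] $\chi(\theta')+\chi(\theta'')+\ind{\theta''=\old}$, for every cut
of $\theta$;
\item[(R3)] $2+\chi(\theta^-)$, if the first entry is old and is the largest
entry.
\end{itemize}
Finally, define
\begin{equation}\label{gl}
 \gl(\gs):=1+\chi(\gs,0).
\end{equation}
Only $O(|\gs|^3)$ types appear in the computation of $\gl(\gs)$.

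\begin{theorem}\label{Tmean}
For every $\gs\in\fS_*(1342)$, the number $\gl(\gs)$ is finite and there is a
constant $A_\gs>0$ such that, as $n\to\infty$,
\begin{equation}\label{tmean}
 \E\, n_\gs(\bpi_n)\sim A_\gs\, n^{\gl(\gs)/4}.
\end{equation}
Moreover, $\sum_{\pi\in\fS_*(1342)}n_\gs(\pi)z^{|\pi|}$ is a rational function
of $(1-8z)^{1/4}$.
\end{theorem}

Classifying tuples of occurrences by their union expresses a product of
pattern counts as a positive linear combination of pattern counts. This gives
all moments.

\begin{corollary}\label{Cmom}
Let $\gs^{(1)},\dots,\gs^{(q)}\in\fS_*(1342)$, and let $\gl^*$ be the maximum
of $\gl(\gs)$ over all $\gs\in\fS_*(1342)$ that are the union of one
occurrence of each $\gs^{(i)}$. Then
$\E\prod_i n_{\gs^{(i)}}(\bpi_n)\sim An^{\gl^*/4}$ for some $A>0$.\qed
\end{corollary}

\begin{example}\label{Etable}
If $\gs$ avoids 132, then $\gl(\gs)=3|\gs|+D(\gs)$, see
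Theorem~\ref{Tlimit}. For the remaining patterns of length at most 4, the
recursion gives
\[
\begin{array}{c|c|c|c|c}
\gs&132&1423,\ 1432&1243,\ 1324,\ 3142&2143,\ 2413,\ 2431,\ 4132\\\hline
\gl(\gs)&8&10&11&12
\end{array}
\]
\end{example}

We turn to limit laws. For $\pi\in\fS_n$, let $L(\pi)$ be the length of a
longest increasing subsequence, and let
\begin{equation}\label{h}
 h_\pi(t):=n+1-t-\min(\pi_1,\dots,\pi_t),\qquad h_\pi(0):=0.
\end{equation}
This is the distance from the antidiagonal down to the staircase of
left-to-right minima.

\begin{theorem}\label{Tlimit}
There is a random continuous function $\hh$ on $[0,1]$, positive on $(0,1)$
and zero at the endpoints, such that the following hold jointly as
$n\to\infty$.
\begin{itemize}
\item[(i)] $n^{-3/4}h_{\bpi_n}(\lfloor nx\rfloor)\dto\hh(x)$ in the Skorohod
space on $[0,1]$.
\item[(ii)] $n^{-3/4}L(\bpi_n)\dto\frac12\max\hh$.
\item[(iii)] $n^{-\gl(\gs)/4}n_\gs(\bpi_n)\dto\gL_\gs$ for every
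$\gs\in\fS_*(132)\cup\{132\}$. Each $\gL_\gs$ is a.s.\ positive, and is an
unbounded random variable unless $\gs$ is decreasing.
\end{itemize}
All mixed moments in \textup{(ii)} and \textup{(iii)} converge to those of the
limits, which are finite. If $\gs\in\fS_*(132)$, then
$\gl(\gs)=3|\gs|+D(\gs)$ and $\gL_\gs=\Psi_\gs(\hh)$, with $\Psi_\gs$ as in
Section~\ref{Sfunc}. Furthermore, for every integer $p\ge1$,
\begin{equation}\label{hmom}
 \E\int_0^1\hh(x)^p\,dx
 =\Bigl(\frac{\sqrt2}3\Bigr)^p\,\frac{\Gamma(1+3p/4)}{\Gamma(1+p/2)}.
\end{equation}
\end{theorem}

\begin{example}
We have $\gL_{1\cdots k}=\int_0^1\hh(x)^{k-1}dx/(k-1)!$, so \eqref{hmom} gives
$A_{1\cdots k}$ for every $k$. In particular,
\[
 \E\,n_{12}(\bpi_n)\sim\frac{\Gamma(3/4)}{\sqrt{2\pi}}\,n^{7/4},
 \qquad
 \E\,n_{123}(\bpi_n)\sim\frac{\sqrt\pi}{12}\,n^{5/2}.
\]
\end{example}

\begin{remark}\label{R3142}
Some restriction on $\gs$ is necessary in Theorem~\ref{Tlimit}. The pattern
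$65218743$ avoids 1342 and is the union of two copies of 3142. Applying (R1)
twice and cutting after two entries, and then doing this once more, we find
\[
 \chi(65218743,0)\ge1+2\chi(21,0)+\chi(4321,4)=22.
\]
Thus $\E\,n_{3142}(\bpi_n)^2\ge cn^{23/4}$, whereas the square of the mean has
order $n^{22/4}$. Hence no rescaling of $n_{3142}(\bpi_n)$ converges with its
first two moments to a nonzero square-integrable limit. By \cite{J132}, this
never happens when $\tau=132$.
\end{remark}

Sections \ref{Strees} and \ref{Senum} encode the permutations by labelled
trees and count these. Theorem~\ref{Tmean} is proved in Section~\ref{Sexp}.
Sections \ref{Swalk}--\ref{Sproof} prove Theorem~\ref{Tlimit}, mainly by
probabilistic methods. The letters $c$ and $C$ denote positive constants that
may change from one occurrence to the next.

\section{Labelled trees}\label{Strees}

Read a permutation $\pi$ from left to right, and call its left-to-right minima
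\emph{records}. A value is \emph{pending} at time $t$ if it is not among
$\pi_1,\dots,\pi_t$ but exceeds their minimum. There are $h_\pi(t)$ such
values. We divide the ordered set of pending values into intervals, called
\emph{blocks}, and say that the lowest block is \emph{active}. Initially there
are no blocks. Two kinds of moves are allowed.
\begin{itemize}
\item[(U)] The next entry is a record. The $j\ge0$ values that become pending
join the active block, or form a block if there was none.
\item[(B)] The next entry belongs to the active block. It is removed, and the
smaller and the larger values in that block become two separate blocks.
\end{itemize}
Empty blocks are discarded. The following lemma is contained in \cite{Ulf}; we
include its short proof.

\begin{lemma}\label{Lstack}
A permutation avoids $1342$ if and only if it can be read by these moves.
\end{lemma}

\begin{proof}
Suppose that $a<b<c<d$ appear in the order $a,c,d,b$. Once $c$ has been read,
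$b$ and $d$ lie in different blocks. Blocks never merge, so $d$ cannot be read
before $b$.

Conversely, let $\pi$ avoid 1342. It suffices to show by induction that if
$b<d$ lie in different blocks, then $b$ precedes $d$ in $\pi$. Let $a$ be the
current minimum. If $b$ and $d$ have just been separated by reading $c$, the
claim holds since $a,c,d,b$ is forbidden. If $b$ has just joined the active
block, choose an earlier member $c$ of that block. Then $c$ precedes $d$ by
induction, and the same argument applies.
\end{proof}

Specify a move (U) by $j$, and a move (B) by the rank of the entry in its
block. Every sequence of $n$ moves that ends with nothing pending comes from
exactly one permutation, because the moves (U) uncover the values
$n,n-1,\dots$ from the top. The zeros of $h_\pi$ divide $\pi$ into its skew
\emph{components}, each lying above the later ones. We call $\pi$
\emph{indecomposable} if it has only one component.

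Start from an active block of size $\ell$, and continue until it and all
blocks derived from it are exhausted. The moves made are the vertices of a
tree, of the following kind. The only tree with \emph{label} 0 is the empty
tree. A tree $T$ with label $\ell=\ell(T)\ge1$ consists of a root and either
\begin{itemize}
\item[(U)] one subtree, with label $\ell+j$ for some $j\ge0$, or
\item[(B)] a \emph{lower} subtree $T'$ and an \emph{upper} subtree $T''$, with
$\ell(T')+\ell(T'')=\ell-1$.
\end{itemize}
The root is called unary or binary, respectively. The vertices are read in
depth first order, with $T'$ before $T''$. Let $\cT_{\ell,m}$ be the set of
trees with label $\ell$ and size $|T|=m$. The subtree rooted at a vertex $v$
is denoted by $T_v$, and its label and size by $\ell_v$ and $m_v$. For binary
$v$ we use $T'_v,\ell'_v,m'_v$ and $T''_v,\ell''_v,m''_v$ in the same way.

The entries read during the moves of $T$ form a pattern $\pi_T$ that depends
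only on $T$. Its $\ell$ largest entries are those of the initial block; we
call them \emph{old} and the others \emph{new}. In case (U), the first entry
of $\pi_T$ lies between the old and the new entries of the subtree. In case
(B), $\pi_T$ consists of an entry $p$ followed by $\pi_{T'}$ and $\pi_{T''}$,
and
\begin{equation}\label{order}
 \text{old}(T'')>p>\text{old}(T')>\text{new}(T')>\text{new}(T'').
\end{equation}

Omitting the first move gives a bijection between the indecomposable
$\pi\in\fS_{n+1}(1342)$ and the trees $T$ of size $n$, with any label. Let
$\lis(T)$ and $\inv(T)$ be the length of a longest increasing subsequence and
the number of inversions among the old entries of $\pi_T$. For
$g\in\{\ell,\lis\}$, put
\begin{equation}\label{hg}
 h^g(v):=g(T_v)+\sum_{u:\,v\in T'_u}g(T''_u).
\end{equation}
If $v$ is the $t$th vertex, then the blocks at time $t$ are the sets of old
entries of the nonempty trees in \eqref{hg}. They are read in increasing
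order. Consequently, for $n\ge1$,
\begin{gather}
 h_\pi(t)=h^\ell(v),\qquad L(\pi)=1+\max_v h^{\lis}(v),\label{hL}\\
 0\le n_{132}(\pi)-\sum_{v\text{ binary}}m'_v\inv(T''_v)\le\sum_v\ell_v^2.
 \label{132}
\end{gather}
For \eqref{132}, note that when the first entry of a 132 has just been read,
the other two lie in one block. This block is either $\text{old}(T''_v)$ with
the first entry in $T'_v$, or a block that has just been formed or enlarged.

\section{Enumeration}\label{Senum}

Let $F_\ell:=\sum_m|\cT_{\ell,m}|z^m$, $F(y):=\sum_{\ell\ge0}F_\ell y^\ell$ and
$M:=F(1)$. The definition of the trees yields
\begin{equation}\label{tutte}
 F(y)=1+zyF(y)^2+zy\,\frac{F(y)-M}{y-1}.
\end{equation}
We use the parameters
\[
 \gd:=(1-8z)^{1/4},\quad u:=\frac{1-\gd^2}4,\quad \beta:=1-2u,\quad
 \zeta:=u(1-u),\quad \eta:=\frac1{1-u},
\]
so that $z=u(1-2u)$, and we put $s:=\sqrt{1-4\zeta y}$. Then $y=1$ corresponds
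to $s=\beta$, and $y=\eta$ to $s=\gd$.

The series $zM$ counts the indecomposable permutations. By B\'ona \cite{Bona},
$M$ is therefore Tutte's series for bicubic maps \cite{Tutte}:
\begin{equation}\label{M}
 M=\frac{1-3u+u^2}{(1-2u)^2},\qquad
 [z^n]M\sim\frac3{2\sqrt\pi}\,8^nn^{-5/2}.
\end{equation}
After multiplication by $1-y$, the quadratic equation \eqref{tutte} then has
discriminant $(1-y/\eta)^2s^2$. Writing $\omega(y):=zyF(y)$, we obtain
\begin{equation}\label{K}
 K(y):=1-\frac{zy}{y-1}-2\omega(y)=\frac{(1-y/\eta)\,s}{1-y}.
\end{equation}
In terms of $s$, this says that $\omega(y)=\Omega(s)$ and
$K(y)=\Omega(-s)-\Omega(s)$, where
\begin{equation}\label{Omega}
 \Omega(s):=\frac{1+\beta^2}2
 -\frac{1+\beta}4\Bigl(\beta+s+\frac{(1-\beta)^2}{\beta+s}\Bigr).
\end{equation}
The function $\Omega$ is analytic in $(s,\gd)$ near $(0,0)$, and
$\Omega'(0)=O(\gd^2)$. At the critical point $z=1/8$, $y=4/3$ we find
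\begin{equation}\label{crit}
 F=\tfrac32,\qquad F'=\tfrac94,\qquad \omega'=\tfrac9{16}.
\end{equation}
Differentiation of \eqref{K} gives $K-z\partial_zK=(1-2\zeta y)/s$, and the
left side equals $1+2yz^2\partial_zF$. Hence
\begin{equation}\label{dF}
 z^2\partial_zF_\ell=\binom{2\ell}{\ell-1}\zeta^{\ell+1},\qquad \ell\ge1.
\end{equation}

Define $w(\ell,m):=8^{-m}(4/3)^\ell|\cT_{\ell,m}|$ and, for $\ell\ge1$,
\[
 U(\ell):=\ell\binom{2\ell}{\ell}4^{-\ell}\sim\sqrt{\ell/\pi},\qquad
 W(\ell,m):=w(\ell,m)/U(\ell).
\]

\begin{lemma}\label{Llocal}
For all $\ell,m\ge1$ we have $W(\ell,m)\le Cm^{-5/2}e^{-c\ell^2/m}$. As
$m\to\infty$, uniformly for $1\le\ell=O(\sqrt m)$,
\[
 W(\ell,m)\sim\frac1{2\sqrt\pi}\,m^{-5/2}e^{-\ell^2/(9m)}.
\]
\end{lemma}

\begin{proof}
Since $\zeta=(u+z)/2$, we have
$\zeta(x/8)/\zeta(1/8)=\frac13x+\frac23(1-\sqrt{1-x})$. Let $Y$ be a sum of
$\ell+1$ independent variables with this generating function. By \eqref{dF},
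\[
 W(\ell,m)=\frac{3\,\PP(Y=m+1)}{2m(\ell+1)}.
\]
This vanishes for $\ell>m$. For $m/2<\ell\le m$ it is $O(e^{-cm})$, because
the summands have infinite mean. For $\ell\le m/2$, condition on the number
$j$ of summands drawn from the second part of the mixture, which is binomial
with parameters $\ell+1$ and $2/3$. With $N:=2(m-\ell)+j$, which is of order
$m$, the conditional probability of $Y=m+1$ is
\[
 [x^{m-\ell+j}]\bigl(1-\sqrt{1-x}\bigr)^j=\frac jN\binom N{(N+j)/2}2^{-N}.
\]
This is at most $Cjm^{-3/2}e^{-cj^2/m}$. For $\ell=O(\sqrt m)$ it equals
$(1+o(1))\frac1{2\sqrt\pi}jm^{-3/2}e^{-j^2/(4m)}$. Both claims follow by
averaging over $j$, using Chernoff's bound.
\end{proof}

\begin{lemma}\label{Lgiant}
The largest component of $\bpi_n$ has length $n-O_p(1)$. Given their lengths,
the components are independent and uniform.
\end{lemma}

\begin{proof}
The class has generating function $A(z)=1/(1-zM)$, and $|zM|\le5/32$ for
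$|z|\le1/8$. Singularity analysis gives $[z^n]A\sim A(1/8)^2[z^n]zM$. For
fixed $j$, the probability of a component of length $n-j$ thus tends to
$8^{-j}[z^j]A^2/A(1/8)^2$, and these limits sum to 1. The second claim is
clear.
\end{proof}

\section{Expectations}\label{Sexp}

Let $\theta=(\rho,d)$ be a type of length $k$, let $a=(a_0,\dots,a_d)$ be a
vector of nonnegative integers, and write $|a|:=\sum a_i$. In a tree with
label $d+|a|$, designate $d$ of the old entries in such a way that the others
form gaps of sizes $a_0,\dots,a_d$, from top to bottom. Count the occurrences
of $\rho$ in $\pi_T$ that consist of the designated entries and $k-d$ new
ones. Let $\Phi_\theta[a]$ be the sum of these counts over all such trees,
with weights $z^{|T|}$, and put
\[
 \Phi_\theta(y_0,\dots,y_d):=\sum_a\Phi_\theta[a]\,y_0^{a_0}\cdots y_d^{a_d},
 \qquad \Phi^*_\theta:=\Phi_\theta(y_0,\dots,y_{d-1},1).
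\]
The counts are polynomially bounded in $|T|$. Hence, by \eqref{dF}, the series
converge for $0<z<1/8$ and $|y_i|<1/(4\zeta)=\eta/(1-\gd^2)$. For $k\le1$,
\begin{equation}\label{base}
 \Phi_\emptyset=F,\qquad
 \Phi_\old=\frac{F(y_0)-F(y_1)}{y_0-y_1},\qquad
 \Phi_\new=z\partial_zF-y\partial_yF.
\end{equation}

Let $k\ge2$ and decompose at the root. Separating the cases in which the whole
occurrence lies in one subtree and still has type $\theta$ there, we get
\begin{equation}\label{rec}
 \Phi_\theta[a]=z\sum_{j\ge0}\Phi_\theta[a+j\be_d]
 +z\sum_{i\ge0}F_i\bigl(\Phi_\theta[a-(i+1)\be_0]+\Phi_\theta[a-(i+1)\be_d]\bigr)
 +S_\theta[a]
\end{equation}
whenever $d+|a|\ge1$. Here $\be_i$ are the unit vectors, and coefficients with
a negative index are zero. If $d=0$, then $\Phi_\theta[0]=0$ and we put
$S_\theta[0]:=0$. By Section~\ref{Strees}, the generating function $S_\theta$
of the remaining cases is the sum of the following terms.

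\smallskip
\emph{Unary terms.} Suppose that the occurrence uses $r$ of the $j$ entries
that become old in the subtree. If it does not use the first entry of $\pi_T$,
its type in the subtree is $\vartheta=(\rho,d+r)$, with $r\ge1$. If it does,
the type is $\vartheta=(\rho,d+r)^-$; this requires the first entry of
$(\rho,d+r)$ to be its largest new entry. In both cases the term is
\begin{equation}\label{unary}
 z\,\frac{y_dG(y_d)-G(1)}{y_d-1},\qquad
 G(y_d):=\Phi_\vartheta(y_0,\dots,y_d,1,\dots,1),
\end{equation}
with the constant coefficient removed if $d=0$.

\smallskip
\emph{Binary terms.} Let $\theta'$ and $\theta''$ be the parts of the
occurrence in $T'$ and $T''$, and let $\theta''$ have $q$ old entries. If the
entry $p$ in \eqref{order} is not used, then $\theta',\theta''$ is a cut, and
the term is
\[
 zy_q\,\Phi_{\theta''}(y_0,\dots,y_q)\,\Phi_{\theta'}(y_q,\dots,y_d).
\]
If $p$ is used, then $\theta=p\theta'\theta''$, where $p$ is old and larger
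than all of $\theta'$, and $p\theta',\theta''$ is a cut unless $\theta''$ is
empty. Here $\theta'$ may also be empty. The term is
\[
 z\,\Phi_{\theta''}(y_0,\dots,y_q)\,\Phi_{\theta'}(y_{q+1},\dots,y_d).
\]

All types in $S_\theta$ are shorter than $\theta$, or have the same length and
more old entries. The inductions below use this order. Summing \eqref{rec}, we
obtain
\begin{equation}\label{kernel}
 J(y_0,y_d)\,\Phi_\theta+\frac{z\,y_d^{\ind{d=0}}}{y_d-1}\,\Phi^*_\theta
 =S_\theta,\qquad J(y_0,y_d):=K(y_d)+\omega(y_d)-\omega(y_0).
\end{equation}

\begin{lemma}\label{Lrat}
$\Phi_\theta(1,\dots,1)$ is a rational function of $\gd$. It has no
singularity in $|z|\le1/8$ except possibly $z=1/8$.
\end{lemma}

\begin{proof}
Let $s_i:=\sqrt{1-4\zeta y_i}$. We show by the kernel method that
$\Phi_\theta$ is rational in $\gd,s_0,\dots,s_d$. This holds for
\eqref{base}, and by induction we may assume it for $S_\theta$. We have
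$J=\Omega(-s_d)-\Omega(s_0)$. For $d=0$ this vanishes at $s_0=\gd$. For
$d\ge1$ it vanishes, by \eqref{Omega}, at
\[
 s_d=\beta-\frac{(1-\beta)^2}{\beta+s_0}.
\]
This map fixes $\gd$, so for $s_0$ near $\gd$ it stays in the domain of
convergence. Substitution in \eqref{kernel} shows that $\Phi^*_\theta$ is
rational, and then so is $\Phi_\theta$. Setting $y_i=1$ means setting
$s_i=\beta$. All these substitutions are made where the functions are
analytic, so they preserve rationality.

It remains to exclude a pole at a point $z_0\ne1/8$ with $|z_0|=1/8$. For
$|z|<1/8$ let $\|G\|:=\sum_a|G[a]|(4/3)^{|a|}$, which is finite for all our
series. We claim that $\|\Phi_\theta\|$ stays bounded as $z\to z_0$. The series
$\zeta$ has positive coefficients, so $|\zeta|$ is bounded away from $3/16$ on
the segments $[0,z]$. Thus \eqref{dF} proves the claim for \eqref{base}. For
$k\ge2$, \eqref{rec} gives
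\[
 \|\Phi_\theta\|\le\bigl(\tfrac12+\tfrac13\|F\|\bigr)\|\Phi_\theta\|+\|S_\theta\|.
\]
Here $\|S_\theta\|$ is bounded by induction. Also $\|F\|\le\frac32-c$ near
$z_0$, by \eqref{crit} and $|F_1(z_0)|<F_1(1/8)$. The claim follows.
\end{proof}

We next find the order of the pole at $\gd=0$. For the rest of the section,
$\gd>0$ is small. For a series $G$ with nonnegative coefficients, write
$G\preceq f(\gd)$ if, for every fixed $\alpha\in(0,1)$, we have $G=O(f(\gd))$
when all variables equal $y_{(\alpha)}:=\eta(1+\alpha\gd^2)$. By increasing
$\alpha$, we see that $G\preceq f$ implies
$\partial_{y_i}G\preceq\gd^{-2}f$. At $y_{(\alpha)}$ we have
$s^2\sim(1-\alpha)\gd^2$. Hence \eqref{K}, \eqref{Omega} and \eqref{dF} give
\begin{equation}\label{est}
 K(y_{(\alpha)})\asymp\gd^3,\qquad F,\,F',\,\Phi_\old\preceq1,\qquad
 F'',\,\partial_{y_1}\Phi_\old,\,\Phi_\new\preceq\gd^{-1}.
\end{equation}

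Put $\bchi(\theta):=\chi(\theta)+\ind{\theta=\old}$, which is at least 2 when
it is finite, and
\[
 \nu(\theta):=\chi(\theta)-4-\ind{d=0}.
\]
We interpret $\gd^{+\infty}$ as 0. For $k\ge2$, let
$E_\theta:=\gd^{2-\bchi(\theta^-)}$ if the first entry of $\theta$ is its
smallest old entry. Let $E_{(21,2)}:=1$, and $E_\theta:=0$ in all other cases.

\begin{lemma}\label{Lupper}
For every nonempty type, $\Phi_\theta\preceq\gd^{2-\bchi(\theta)}$. If
$k\ge2$, then $\Phi^*_\theta\preceq\gd^{-\nu(\theta)}+E_\theta$, and each $G$
in \eqref{unary} satisfies $G\preceq\gd^{-\nu(\theta)}$.
\end{lemma}

\begin{proof}
For $k=1$ use \eqref{est}. Let $k\ge2$, and write $\chi=\chi(\theta)$ and
$\nu=\nu(\theta)$.

Consider a unary term with $\vartheta=(\rho,d+r)^-$. Applying (R1) $r$ times
and cutting after the first entry, we obtain
\begin{equation}\label{first}
 \chi\ge\ind{d=0}+3+\bchi(\vartheta).
\end{equation}
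Thus $G\preceq\gd^{2-\bchi(\vartheta)}\le\gd^{-\nu}$.

If instead $\vartheta=(\rho,d+r)$ with $r\ge1$, then
$G\preceq\gd^{-\nu(\vartheta)}+E_\vartheta$ by the bound on
$\Phi^*_\vartheta$. By (R1), $\nu(\vartheta)\le\nu$. If the first entry of
$\vartheta$ is its smallest old entry, then $\vartheta^-=(\rho,d+r-1)^-$ is a
type to which \eqref{first} applies, so $E_\vartheta\le\gd^{-\nu}$. This also
holds for $\vartheta=(21,2)$, since $\nu(21,1)=1$ and $\nu(21,0)=2$. Hence
every $G$, and every unary term, is $\preceq\gd^{-\nu}$.

By induction, the following binary terms are $\preceq\gd^{-\nu}$ as well.
\begin{itemize}
\item $p$ is unused and $\theta'\ne\old$. Here (R2) gives
$\chi\ge\ind{d=0}+\bchi(\theta')+\bchi(\theta'')$.
\item $p$ is used and $\theta',\theta''$ are nonempty. Here $d\ge1$, and (R2)
and (R3) give $\chi\ge2+\chi(\theta')+\bchi(\theta'')$.
\item $p$ is used, $\theta''$ is empty and $\theta'\ne\old$. Here $d\ge1$, and
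(R3) gives $\chi\ge2+\bchi(\theta')$.
\end{itemize}
Three cases remain, all with $d\ge1$. If $p$ is unused and $\theta'=\old$, or
if $p$ is used and $\theta'$ is empty, then the first entry of $\theta$ is its
smallest old entry and $\theta''=\theta^-$. By (R2),
$\chi\ge1+\bchi(\theta^-)$. In the last case $\theta=(21,2)$ and $\chi=3$. In
all three cases the term depends on $y_d$ only through a factor $F(y_d)$ or
$\Phi_\old(y_{d-1},y_d)$. By \eqref{est}, the term is $\preceq E_\theta$, and
its $y_d$-derivative is $\preceq\gd^{-1}E_\theta\le\gd^{2-\chi}$. Altogether,
\begin{equation}\label{Sbound}
 S_\theta\preceq\gd^{-\nu}+E_\theta,\qquad
 S_\theta+\partial_{y_d}S_\theta\preceq\gd^{2-\chi}.
\end{equation}

Set all variables in \eqref{kernel} equal to $y:=y_{(\alpha)}$. Then
$J=K(y)\asymp\gd^3$, and both terms on the left are nonnegative. This proves
the bound on $\Phi^*_\theta$, and for $d=0$ also the bound on $\Phi_\theta$.

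For $d\ge1$, let $y':=y_{(\alpha')}$ with $\alpha<\alpha'<1$. Multiply
\eqref{kernel} by $y_d-1$, and subtract its value at $y_d=y$ from its value at
$y_d=y'$, keeping the other variables equal to $y$. The term with
$\Phi^*_\theta$ cancels. We have $J(y,y')\ge z(y'-y)\ge c\gd^2$, whereas
$J(y,y)=O(\gd^3)$. Since $\Phi_\theta$ is increasing, the left side is at
least $c\gd^2\Phi_\theta(y,\dots,y)$. The right side is
$O(\gd^2\gd^{2-\chi})$ by \eqref{Sbound}.
\end{proof}

For the lower bound, put $\widehat G[a]:=G[a]\eta^{|a|}$. Say that $G$ is
\emph{spread of order $r$} if, for some $c>0$ and all small $\gd$,
\[
 \sum_{a:\ a_i\ge c\gd^{-2}\text{ for all }i}\widehat G[a]\ \ge\ c\gd^{-r}.
\]
We say \emph{almost spread} if the condition on $a_0$ is omitted when $d\ge1$.
For $d=0$ the two notions are the same.

\begin{lemma}\label{Llower}
Suppose that $\chi(\theta)$ is finite. Then $\Phi_\theta$ is spread of order
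$\chi(\theta)-2$. If $k\ge2$, then $S_\theta$ is almost spread of order
$\nu(\theta)$.
\end{lemma}

\begin{proof}
We have $F_\ell\eta^\ell=\sum_mw(\ell,m)(1-\gd^4)^m(1+\gd^2/3)^{-\ell}$. For
$\ell\asymp\gd^{-2}$, keep the terms with $m\asymp\gd^{-4}$. By
Lemma~\ref{Llocal}, $F_\ell\eta^\ell\ge c\gd^5$. Inserting the factor $m-\ell$
gives $\widehat\Phi_\new[\ell]\ge c\gd$. Since
$\Phi_\old[a]=F_{a_0+a_1+1}$, this settles $k=1$.

Let $k\ge2$. Consider a particle in $\mathbb Z^{d+1}$ that takes the step
$-j\be_d$ with probability $z\eta^{-j}$, and each of the steps $(i+1)\be_0$
and $(i+1)\be_d$ with probability $zF_i\eta^{i+1}$, for $i,j\ge0$. These
probabilities sum to 1 because $K(\eta)=0$. Kill the particle when its last
coordinate becomes negative, or nonpositive if $d=0$. Iteration of \eqref{rec}
shows that $\widehat\Phi_\theta$ is at least the occupation measure of such
particles, started according to the measure $\widehat S_\theta$.

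Let $d\ge1$, and start with $a_1,\dots,a_d\ge c\gd^{-2}$. The downward steps
have uniformly exponential tails, and each step increases $a_0$ with
probability at least $z$. Hence, for small enough $c',c''>0$:
\begin{itemize}
\item[($*$)] with probability at least $\frac12$, the particle is alive and
has all coordinates at least $c''\gd^{-2}$ at all times between $c'\gd^{-2}$
and $2c'\gd^{-2}$.
\end{itemize}
Let $d=0$, and start with $a_0\ge c\gd^{-2}$. A step $\xi$ satisfies
$\E e^{-\gd^2\xi}=1-K(\eta e^{-\gd^2})\in[1,1+C\gd^3]$. By Doob's inequality,
the particle falls below $c\gd^{-2}/2$ within $c'\gd^{-3}$ steps with
probability at most $e^{-c/2+Cc'}$, which is less than 1 for small $c'$.

In both cases, the claim for $S_\theta$ therefore implies the claim for
$\Phi_\theta$. To prove the former, take a rule that attains the maximum in
the definition of $\chi(\theta)$.

For (R2) with $\theta''\ne\old$, the corresponding binary term is spread of
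order $\chi(\theta')+\chi(\theta'')-4=\nu(\theta)$ by induction. For (R2) with
$\theta''=\old$, keep only the constant coefficient $F_1\ge z$ of $\Phi_\old$.
The term is then almost spread of order $\chi(\theta')-2=\nu(\theta)$. For
(R3), argue in the same way with the term $zF(y_0)\Phi_{\theta^-}$ and
$F_0=1$.

For (R1), let $\vartheta=(\rho,d+1)$, so $\nu(\vartheta)=\nu(\theta)$.
Consider the particles for $\vartheta$. By \eqref{crit}, the drift of their
last coordinate tends to $-\frac32+\frac34<0$, so they are a.s.\ killed. From
$(a,j)$, killing has probability $z\eta^{-j}/(\eta-1)$. The total mass killed
while the other coordinates equal $a$ is thus at most
\[
 \frac z{\eta-1}\,\eta^{|a|}\sum_j\Phi_\vartheta[a,j].
\]
These coordinates never decrease. By induction and ($*$), the array
$\sum_j\Phi_\vartheta[a,j]$ is therefore spread of order $\nu(\theta)$.
Finally, $S_\theta[a]\ge z\sum_j\Phi_\vartheta[a,j]$ for $a\ne0$, by
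\eqref{unary}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tmean}]
Let $N_\gs(z)$ be the series in the theorem, and let $I_\gs(z)$ be the same
sum restricted to indecomposable $\pi$. Distributing an occurrence over the
components, and treating the first move like a unary root, we have
\[
 N_\gs=\sum_{\gs=\gs^1\ominus\dots\ominus\gs^q}A^{q+1}\prod_{i=1}^qI_{\gs^i},
 \qquad I_\gs=z\sum_\vartheta\Phi_\vartheta(1,\dots,1).
\]
The first sum is over all ways of writing $\gs$ as a skew sum of nonempty
permutations. In the second, $\vartheta$ runs over the types $(\gs,r)$ with
$0\le r\le k:=|\gs|$, and over $\vartheta_0:=(\gs,k-\gs_1)^-$. By
Lemma~\ref{Lrat}, $N_\gs$ is rational in $\gd$ and has no singularity in
$|z|\le1/8$ other than $1/8$.

The case $k=1$ of \eqref{tmean} is trivial, so let $k\ge2$ and
$\chi:=\chi(\gs,0)$. Appending a new maximum to $\gs$ gives an indecomposable
1342-avoiding permutation, and hence $\Phi_{\vartheta_0}\ne0$. By
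Lemma~\ref{Lupper}, $\chi(\vartheta_0)$ is finite, and then $\chi\ge6$ by
\eqref{first}.

Lemma~\ref{Lupper} gives $I_\gs=O(\gd^{5-\chi})$. Taking $y_0=\eta$ in
\eqref{kernel} and using Lemma~\ref{Llower}, we get
$I_\gs\ge cS_{(\gs,0)}(\eta)\ge c\gd^{5-\chi}$. Next consider a term of $N_\gs$
with $q\ge2$. Since $I_1=O(1)$, we always have
$I_{\gs^i}=O(\gd^{3-\chi(\gs^i,0)})$, and (R2) gives
$\chi\ge\sum_i\chi(\gs^i,0)+q-1$. Such a term is thus $O(\gd^{7-\chi})$.

Consequently $N_\gs\sim B\gd^{5-\chi}$ for some $B>0$. By the transfer theorem
\cite[Corollary VI.1]{FS},
\[
 [z^n]N_\gs\sim\frac{B}{\Gamma((\chi-5)/4)}\,8^nn^{(\chi-9)/4}.
\]
Division by \eqref{bona} yields \eqref{tmean}.
\end{proof}

\section{A random walk}\label{Swalk}

A downward path in a tree is described by its steps. A step from a unary
vertex raises the label by some $j\ge0$. A step from a binary vertex leaves
behind a \emph{side tree}, possibly empty, which is lower or upper.

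The \emph{free walk} has independent steps. It goes up by $j$ with probability
$\frac18(3/4)^j$. For each tree $T$ and each of the two sides, it leaves $T$
on that side with probability $\frac16 8^{-|T|}(4/3)^{\ell(T)}$. By
\eqref{crit}, the total probability is 1. The label $X_N$ changes by $j$ or by
$-1-\ell(T)$. Let $V^+_N$ be the total size of the upper side trees in the
first $N$ steps, let $V^-_N$ be $N$ plus the total size of the lower ones, and
put $V_N:=V^-_N+V^+_N$. For $g\in\{\ell,\lis\}$, let $Z^g_N$ be the sum of $g$
over the upper side trees. Its mean increment is
\begin{equation}\label{gamma}
 \gamma_g:=\frac16\sum_T8^{-|T|}(4/3)^{\ell(T)}g(T).
\end{equation}
By \eqref{crit}, $\gamma_\ell=\frac12$.

By \eqref{K} at $z=1/8$, an increment $\xi$ of $X$ satisfies
\[
 1-\E y^{-\xi}=\sqrt{1-y}\cdot\frac{1-y}{1-4y/3}.
\]
In particular $\E\xi=0$. This is the Wiener--Hopf factorization: the upward
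steps are geometric, hence so is the weak ascending ladder height, and it
accounts for the second factor. The renewal function of the strict descending
ladder heights is therefore $[y^x](1-y)^{-3/2}=2U(x+1)$. It follows that the
walk started at $\ell\ge1$ and \emph{conditioned to stay positive} has a law
$\PP^\uparrow_\ell$ with density
\[
 \ind{X_1,\dots,X_N>0}\,U(X_N)/U(\ell)
\]
on the first $N$ steps. We use two simple consequences.
\begin{itemize}
\item[(P1)] Under $\PP^\uparrow_\ell$, given the past, a step with a side tree
has at most its free probability, and a step up by $j$ has at most $1+j$ times
its free probability. Indeed, $U$ increases and $U(\ell)/\ell$ decreases.
\item[(P2)] If $\ell\to\infty$ and $N=o(\ell^{3/2})$, then the density tends
to 1 in probability. The two laws of the first $N$ steps are thus at total
variation distance $o(1)$.
\end{itemize}

The weight $8^{-|T|}(4/3)^{\ell(T)}$ of a tree is the weight of $T_v$ times
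the free probability of the path from the root to $v$. Let $\dep(v)$ be the
length of this path. For $T$ uniform in $\cT_{\ell,m}$ and any function
$f\ge0$ of the path, we obtain
\begin{equation}\label{spine}
 \E\sum_{v:\,\dep(v)=N}f
 =\E^\uparrow_\ell\Bigl[f\cdot\frac{W(X_N,m-V_N)}{W(\ell,m)}\Bigr].
\end{equation}

The continuous counterpart is as follows. Take the spectrally negative stable
process with Laplace exponent $3q^{3/2}$, start it at $x\ge0$, and condition
it to stay positive. For $x>0$ this is the $h$-transform by the square root,
and for $x=0$ it is the limit as $x\downarrow0$. Call the result $X_t$.
Independently for each jump, of size $-y$ say, choose a side by a fair coin
and a \emph{mass} $y^2/(9G)$, where $G$ has the $\mathrm{Gamma}(3/2)$
distribution. Let $V^-_t$ and $V^+_t$ be the total lower and upper masses up
to time $t$, and $V:=V^-+V^+$. Denote the law of $(X,V^-,V^+)$ by
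$\mathbf P_x$. Both $V^-$ and $V^+$ are strictly increasing.

\begin{lemma}\label{Lwalk}
Let $m\to\infty$ and $\ell/\sqrt m\to x\in[0,\infty)$. Under
$\PP^\uparrow_\ell$, with $N=\lfloor m^{3/4}t\rfloor$, the process
$(X_N/\sqrt m,\,V^-_N/m,\,V^+_N/m)$ converges to $\mathbf P_x$ in the Skorohod
topology. Moreover, $m^{-3/4}Z^g_N\to\gamma_gt$ locally uniformly in
probability.
\end{lemma}

\begin{proof}
Consider first the free walk. By Lemma~\ref{Llocal}, the rescaled labels and
sizes of the side trees on each side have limiting intensity
\[
 \frac1{12\pi}\,y^{1/2}b^{-5/2}e^{-y^2/(9b)}\,dy\,db.
\]
The upper bound in that lemma gives dominated convergence of the tails and
truncated moments. The $y$-marginal for both sides together is
$\frac9{4\sqrt\pi}y^{-5/2}dy$, which has Laplace exponent $3q^{3/2}$. Given
$y$, the law of $b$ is that of $y^2/(9G)$. Thus the invariance principle for
independent summands and the law of large numbers give the result without
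conditioning.

For $x>0$, the densities converge in distribution, jointly with the walk, to
$(X_t/x)^{1/2}\ind{\inf_{[0,t]}X>0}$. This has mean 1, so the densities are
uniformly integrable and the result follows.

For $x=0$ we use the theorem of Caravenna and Chaumont
\cite[Theorem 1.1]{CaCh}. It states that if a walk is attracted, without
centering, to a stable law with positivity parameter in $(0,1)$, then the
rescaled walk conditioned to stay positive converges to the conditioned stable
process, for any limiting starting point $x\ge0$. Thus the first coordinate
converges. Since $X_\eps>0$ a.s., the case $x>0$ and the Markov property give
joint convergence of all increments after time $\eps$. By (P1), the values of
$V$ and $Z^g$ at time $\eps$ are stochastically dominated by their free
versions. They are therefore negligible as $\eps\to0$.
\end{proof}

\begin{lemma}\label{Lmass}
For all $\ell,m\ge1$ and $N\ge0$, we have
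$\PP^\uparrow_\ell(V_N\le m)\le C\exp(-cNm^{-3/4})$.
\end{lemma}

\begin{proof}
For bounded $m$ this follows from $V_N\ge N$. By the Markov property, it thus
suffices to bound $\PP^\uparrow_\ell(V_{\lfloor m^{3/4}\rfloor}>m)$ away from
0 along any sequence with $m\to\infty$ and $\ell/\sqrt m\to x\in[0,\infty]$.
Use Lemma~\ref{Lwalk} if $x<\infty$, and (P2) if $x=\infty$. In both cases the
limit $V_1$ is an unbounded random variable.
\end{proof}

From now on, $\mathsf T_n$ is uniform among all trees of size $n$. By
\eqref{M} and Lemma~\ref{Llocal}, it has label $\ell$ with probability at most
$CU(\ell)(3/4)^\ell$. Averaging \eqref{spine} over $\ell$, and writing
$m_N:=n-V_N$, we get
\begin{equation}\label{spine2}
 \E\sum_{v\in\mathsf T_n:\,\dep(v)=N}f
 \le C\,\E^\uparrow\bigl[f\cdot(n/m_N)^{5/2}e^{-cX_N^2/m_N};\ m_N\ge1\bigr],
\end{equation}
where the law of $X_0$ is proportional to $U(\ell)(3/4)^\ell$.

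\begin{lemma}\label{Ltail}
There are variables $\Xi_n\ge1$ with $\PP(\Xi_n>r)\le Ce^{-cr}$ for which the
following holds. Let $v\in\mathsf T_n$ and $\varrho:=(m_v/n)^{1/4}$. Then
$\ell_v\le(\Xi_nn)^{1/2}\varrho$, and along every downward path from $v$,
\[
 \sum(1+j)\le\Xi_nn^{3/4}\varrho,\qquad \sum i^2\le\Xi_nn\varrho.
\]
Here $j$ is the increase in a unary step and $i$ is the label of the side tree
in a binary step, each being 0 for the other kind of step.
\end{lemma}

\begin{proof}
Let $r\ge1$. Apply \eqref{spine2} at the first $N$ with
$X_N^2>r(nm_N)^{1/2}$, and sum over $N$. The probability that some $v$ has
$\ell_v^2>r(nm_v)^{1/2}$ is then at most
$C\sup_{x\ge1}x^{5/2}e^{-cr\sqrt x}\le Ce^{-c'r}$.

Next fix an integer $q\ge0$ with $\mu:=2^{-q}n\ge1$. Give a step the cost
\[
 (1+j)\mu^{-3/4}+i^2\mu^{-1}\ind{\text{the side tree has size}\le\mu}.
\]
Lemma~\ref{Llocal} shows that, for small $c_0>0$,
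\begin{equation}\label{trunc}
 \sum_{1\le b\le\mu}\sum_i(b+i^2)e^{c_0i^2/b}w(i,b)
 \le C\sum_{1\le b\le\mu}b^{-3/4}\le C\mu^{1/4}.
\end{equation}
By this and (P1), the conditional expectation of $\exp(c_0\cdot\text{cost})$
is at most $1+C\mu^{-3/4}$ for each step. Start adding costs when first
$m_N\le\mu$, and let $R\ge1$. For a small constant $c_1$, the total cost
exceeds $R$ within $\lfloor c_1R\mu^{3/4}\rfloor$ steps with probability at
most $e^{-cR}$. By Lemma~\ref{Lmass}, $m_N$ is still positive after that many
steps with probability at most $Ce^{-cR}$.

Now apply \eqref{spine2} at the first time the cost exceeds $R$, on the event
that $m_N>\mu/2$ at that time. Except with probability $C2^{5q/2}e^{-cR}$,
every path in $\mathsf T_n$ whose vertices have subtree sizes in $(\mu/2,\mu]$
has cost at most $R$. Take $R=r+C_1q$ with $C_1$ large. The exceptional
probabilities then sum to at most $Ce^{-cr}$.

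For each $q$, a path has at most one further step that starts in this range of
sizes. Its $i$ and $j$ are at most $(rn)^{1/2}2^{-q/4}$, by the bound on the
labels. Summation over the $q$ with $2^{-q}<2m_v/n$ gives all three
inequalities, with $Cr$ in place of $\Xi_n$.
\end{proof}

The sum $h^\ell(v)$ is at most the root label plus the sum of the increases
$j$ on the path to $v$. The same is true within any subtree. Thus, for
$0<\eps\le1$:
\begin{equation}\label{small}
 \text{computed within a subtree of size $\le\eps n$,}\quad
 \dep,\ h^g\le2\Xi_nn^{3/4}\eps^{1/4}.
\end{equation}

\section{The limit function}\label{Slimit}

The \emph{trunk} of a tree of size $m$ is the path $v_0,\dots,v_\kappa$ that
starts at the root, always enters the larger subtree (the lower one in a tie),
and stops as soon as the size is at most $2m/3$. Its nonempty side trees and
its final subtree are the \emph{pieces} of the first generation. Each has size
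at most $2m/3$. Repeating the construction in each piece gives later
generations; the tree itself is the piece of generation 0. (A single vertex
has no further pieces.) In a uniform tree, given the trunks of the earlier
generations and the labels and sizes of the pieces of one generation, these
pieces are independent and uniform.

In the continuum, let $\kappa:=\inf\{t:V_t\ge1/3\}$, which is finite by Lemmas
\ref{Lwalk} and \ref{Lmass}. Let $\mathbf Q_x$ be the law of $(X,V^-,V^+)$ on
$[0,\kappa]$ under $\mathbf P_x$, weighted by
\begin{equation}\label{density}
 (1-V_\kappa)^{-5/2}
 \exp\Bigl(\frac{x^2}9-\frac{X_\kappa^2}{9(1-V_\kappa)}\Bigr)
 \ind{\Delta V_\kappa<1-V_\kappa}.
\end{equation}

\begin{lemma}\label{Ltrunk}
$\mathbf Q_x$ is a probability measure. If $m\to\infty$ and
$\ell/\sqrt m\to x<\infty$, then the trunk of a uniform tree in $\cT_{\ell,m}$
has a uniformly bounded density with respect to $\PP^\uparrow_\ell$. Rescaled
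as in Lemma~\ref{Lwalk}, it converges to $\mathbf Q_x$. Moreover,
$\max_{N\le\kappa}|Z^g_N-\gamma_gN|=o_p(m^{3/4})$.
\end{lemma}

\begin{proof}
A path from the root is the trunk exactly when it ends at the first $N$ with
$V_N\ge m/3$ and its last step enters the larger subtree. By \eqref{spine},
the density is $W(X_\kappa,m-V_\kappa)/W(\ell,m)$ times the indicator of the
latter event. On that event $m-V_\kappa\ge m/3-1$. By Lemma~\ref{Llocal}, the
density is bounded and has the limiting form \eqref{density}.

Given $X$, the values $V_{t-}$, $V_t$ and $V_t+\Delta V_t$ at each jump time
have continuous distributions. As $V$ is strictly increasing, it follows that
$\kappa$, the stopped process and \eqref{density} are $\mathbf P_x$-a.s.\
continuous functionals. Lemma~\ref{Lwalk} and bounded convergence give all
claims.
\end{proof}

A trunk with law $\mathbf Q_x$ defines the function
\begin{equation}\label{f}
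 f(\xi):=\sup\{t\le\kappa:\ V^-_t\le\xi\le1-V^+_t\},\qquad 0\le\xi\le1.
\end{equation}
It is continuous, positive on $(0,1)$, and zero at the endpoints. It is
constant on each of the intervals
\[
 (V^-_{t-},V^-_t),\qquad(1-V^+_t,1-V^+_{t-}),\qquad(V^-_\kappa,1-V^+_\kappa),
\]
where $t\le\kappa$ runs over the lower and upper jump times, respectively.
These intervals are the pieces. Their labels are $|\Delta X_t|$ for the side
pieces and $X_\kappa$ for the final piece. Their lengths, or masses, are at
most $2/3$ and sum to 1. The final piece has mass at least $1/3$.

Start with the piece $(0,1)$ with label 0. Given a piece $P$ with label $y$
and mass $b$, take an independent trunk with law $\mathbf Q_{y/\sqrt b}$.
Multiply its labels by $b^{1/2}$, its masses by $b$ and its times by
$b^{3/4}$, and place it on $P$. This gives the pieces of the next generation
inside $P$, and a function $f_P$, which we extend by 0 outside $P$. Define
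\begin{equation}\label{hh}
 \hh:=\frac12\sum_Pf_P,
\end{equation}
summing over the pieces of all generations.

\begin{theorem}\label{Ttree}
The sum \eqref{hh} converges uniformly a.s. Let $v(\xi)$ be vertex number
$\max(1,\lceil n\xi\rceil)$ of $\mathsf T_n$. Then
$n^{-3/4}\dep(v(\xi))\dto2\hh(\xi)$ in the Skorohod space. For all but
countably many $\eps>0$, this holds jointly with convergence of the rescaled
trunks of all pieces of size greater than $\eps n$. Furthermore,
\begin{equation}\label{lln}
 \max_v|h^g(v)-\gamma_g\dep(v)|=o_p(n^{3/4}),\qquad g\in\{\ell,\lis\}.
\end{equation}
\end{theorem}

\begin{proof}
Choose $\eps$ such that a.s.\ no piece has mass exactly $\eps$. The number of
pieces of size greater than $\eps n$ is bounded in terms of $\eps$. The label
of $\mathsf T_n$ is $O_p(1)$. By Lemma~\ref{Ltrunk} and induction over the
generations, the positions, labels, sizes and trunks of these pieces converge
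jointly.

In a piece $P$ of size $m$, vertex number $i$ lies in $T_{v_N}$ exactly when
$V^-_N<i\le m-V^+_N$. Let $f_{P,n}$ at this vertex be the largest such
$N\le\kappa$. This is the minimum of two monotone functions with continuous
limits. After rescaling it therefore converges uniformly to $f_P$.

The path to a vertex $v$ follows the trunks of the large pieces containing
$v$, takes at most one extra step in each, and may then enter a piece of size
at most $\eps n$. By \eqref{small},
\[
 0\le\dep(v)-\sum_{|P|>\eps n}f_{P,n}(v)\le O_\eps(1)+2\Xi_nn^{3/4}\eps^{1/4}.
\]
The same bound holds for the sum of $f_{P,n}(v)$ over
$\eps'n<|P|\le\eps n$. Let $n\to\infty$ and then $\eps'\to0$. The supremum of
the part of \eqref{hh} from masses at most $\eps$ is thus $O_p(\eps^{1/4})$.
It is monotone in $\eps$, so it tends to 0 a.s. The convergence of the depth
now follows by letting $\eps\to0$, see \cite[Theorem 3.2]{Bill}.

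Decompose \eqref{hg} along the same path. A large piece $P$ contributes
$Z^g_N$ with $N=f_{P,n}(v)$, up to an error of order
$\max_u\ell_u=O_p(\sqrt n)$. The rest is bounded by \eqref{small}. Hence
\eqref{lln} follows from Lemma~\ref{Ltrunk}.
\end{proof}

\begin{remark}\label{Rsupport}
Given $X$, the masses of its jumps are independent, have support $[0,\infty)$,
and have finite sum on bounded time intervals. For any $t_0>0$, the event
$V_{t_0}<\frac13<V_{t_0+1}<\frac12$ thus has positive probability, and
\eqref{density} is positive on it. Hence $\kappa$ is unbounded under
$\mathbf Q_x$. We may in addition require a chosen jump before $t_0$ to be
lower and to have mass at least $1/5$. Since $X_t\to\infty$, this jump can be
chosen where $X$ is arbitrarily large.
\end{remark}

\section{Functionals of the limit}\label{Sfunc}

Let $f\ge0$ be continuous on $[0,1]$ and zero at the endpoints. Define a
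measure $\mu_f$ on open intervals by counting the components of $\{f>r\}$ and
integrating over $r>0$. Thus
\begin{equation}\label{mu}
 \mu_f\{I:I\supset[a,b]\}=\min_{[a,b]}f.
\end{equation}
These intervals are nested or disjoint. An endpoint determines the level $r$,
so the distributions of the endpoints have no atoms.

Let $\gs\in\fS_k(132)$. A \emph{configuration} for $\gs$ is a tuple
$(I_1,\dots,I_k)$, where $I_i$ is a one-point set if $\gs_i$ is a record and
an interval otherwise, such that for $i<j$,
\[
 I_i\subset I_j\ \text{ if }\gs_i<\gs_j,\qquad
 I_i\text{ lies to the left of }I_j\ \text{ if }\gs_i>\gs_j.
\]
Let $\Psi_\gs(f)$ be the measure of the set of configurations, using Lebesgue
measure for the points and $\mu_f$ for the intervals. For example,
$\Psi_{12}(f)=\int f$ and $\Psi_{213}(f)=\iint_{a<b}\min_{[a,b]}f\,da\,db$. Up
to normalization, these are the functionals of \cite{J132}; the points and the
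intervals correspond to the black and the white vertices there.

\begin{lemma}\label{Lpsi}
Let $\pi\in\fS_n(1342)$ vary with $n$ so that
$n^{-3/4}h_\pi(\lfloor nx\rfloor)\to f(x)$ uniformly, with $f$ continuous.
Suppose that the maximal size of a block is $o(n^{3/4})$. Then, for
$\gs\in\fS_k(132)$ and $D:=D(\gs)$,
\[
 n^{-(3k+D)/4}n_\gs(\pi)\to\Psi_\gs(f).
\]
Moreover, $n_\gs(\pi)\le n^D(\max h_\pi)^{k-D}$ for every $\pi\in\fS_n$.
\end{lemma}

\begin{proof}
In an occurrence, each entry that represents a non-record of $\gs$ is pending
when the entry representing the preceding record is read. Choosing the $D$
records first gives the last claim.

Let $o(t)$ be the first time at which the current minimum is at most $\pi_t$.
Then $\pi_t$ is pending exactly during $[o(t),t)$. Consider a time interval,
and a time in it with the fewest blocks. All blocks at that time except the
active one are unchanged throughout the interval. Hence the number of values
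pending throughout the interval is the minimum of $h_\pi$ on it, up to an
error $o(n^{3/4})$. By \eqref{mu}, the measures
\[
 \mu_n:=n^{-3/4}\sum_{t=1}^n\delta_{(o(t)/n,\,t/n)}
\]
converge vaguely to $\mu_f$ on $\{(a,b):0\le a<b\le1\}$. In particular,
$n^{-1/4}\mu_n$ converges to the uniform distribution on the diagonal.

Use $n^{-1/4}\mu_n$ for each record of $\gs$ and $\mu_n$ for each non-record.
The set of occurrences then has product measure $n^{-(3k+D)/4}n_\gs(\pi)$. For
$t<t'$, we have $\pi_t<\pi_{t'}$ if $o(t')<o(t)$, and $\pi_t>\pi_{t'}$ if
$t<o(t')$. Under the limiting product measure, almost every tuple consists of
sets that are nested or disjoint and share no endpoints. Near such a tuple,
being an occurrence is thus equivalent to the tuple being a configuration.
This proves the convergence when all intervals are restricted to length at
least $\eps$, for all but countably many $\eps$.

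At any time, the number of pending values $\pi_t$ with $t-o(t)<\eps n$ is at
most
\[
 n^{3/4}\Bigl(\sup_{|a-b|\le\eps}|f(a)-f(b)|+o(1)\Bigr),
\]
by the estimate above applied to the surrounding time interval. Choosing the
records first again, we see that the omitted occurrences are negligible as
$\eps\to0$.
\end{proof}

\begin{lemma}\label{Lpos}
For $\gs\in\fS_*(132)$, we have $\Psi_\gs(\hh)>0$ a.s. This variable is
unbounded unless $\gs$ is decreasing.
\end{lemma}

\begin{proof}
Each $f_P$ is constant on the pieces inside $P$, and their functions vanish at
their endpoints. It follows that the minimum of $\hh$ on an interval is the
sum of the minima of the terms in \eqref{hh}. Thus
$\mu_\hh=\frac12\sum_P\mu_{f_P}$. Every open interval contains a piece, and
hence a set of intervals of positive $\mu_\hh$-measure.

A 132-avoiding permutation of length at least 2 is either a skew sum of two
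such permutations or ends with its maximum. By induction, the configurations
inside any open interval have positive measure: use two disjoint subintervals
in the first case, and integrate over $I_k$ in the second.

Suppose that $\gs$ is not decreasing. Its first non-record and the smaller
entries before it are consecutive in both position and value. Contract them to
a single record, obtaining $\gs^\flat$. We have $\Psi_{\gs^\flat}(\hh)>0$.
Hence, for some generation, with positive probability there is a piece $P$ in
it with the following property. The configurations for $\gs^\flat$ that have
this record in $P$, have all other points outside $P$, and use only intervals
from earlier generations, have positive measure. Replace the point in $P$ by
an interval from $\mu_{f_P}$, together with suitably ordered points in the
final piece of $P$. This gives $\Psi_\gs(\hh)\ge Z\max f_P$, where $Z>0$ is
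determined by the earlier generations. Given these, $\max f_P$ is unbounded by
Remark~\ref{Rsupport}.
\end{proof}

The pattern 132 involves the labels as well. Each jump of a trunk separates
two parts, one lower and one upper. They are the side piece and the remainder,
which before scaling has label $X_t$ and mass $1-V_t$. Let $b'$ be the mass of
the lower part and $y''$ the label of the upper part, after scaling. Put
\begin{equation}\label{L132}
 \gL_{132}:=\frac16\sum b'\,(y'')^2,
\end{equation}
summing over all jumps of all trunks. This is positive, and it is unbounded by
Remark~\ref{Rsupport}.

\begin{lemma}\label{Linv}
If $T$ is uniform in $\cT_{\ell,m}$, where $m\to\infty$ and
$\ell/\sqrt m\to x\in(0,\infty)$, then $\inv(T)/\ell^2\to1/6$ in probability.
\end{lemma}

\begin{proof}
Follow the block along the first $2\ell=o(m^{3/4})$ steps of the trunk. By
Lemma~\ref{Ltrunk} and (P2), we may use the free walk. On average per step, by
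\eqref{crit}, the block gains $3/2$ entries at the bottom, loses $3/4$ at the
bottom, and loses $3/4$ at the top. Hence only $O_p(1)$ of the original
entries leave at the bottom, and with probability tending to 1 all the others
leave at the top.

They leave in groups, each consisting of an entry $p$ as in \eqref{order} and
the old entries of an upper side tree. The group sizes are independent and
identically distributed with mean 3, so the largest is $o_p(\ell)$. The entry
$p$ precedes all entries remaining in the block, while the rest of its group
follows them. Apart from $o_p(\ell^2)$ pairs, two original entries thus form
an inversion exactly when the larger is such an entry $p$. By the law of large
numbers, these entries have density $1/3$ in every macroscopic range of ranks.
\end{proof}

\begin{lemma}\label{L132conv}
Let $\pi$ correspond to $\mathsf T_n$. Then $\gL_{132}<\infty$ a.s., and
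$n^{-2}n_{132}(\pi)\dto\gL_{132}$ jointly with Theorem~\ref{Ttree}. Moreover,
$n_{132}(\pi)\le C\Xi_n^{3/2}n^2$.
\end{lemma}

\begin{proof}
By Lemma~\ref{Ltail}, $\sum_vm_v=\sum_v(1+\dep(v))\le2\Xi_nn^{7/4}$. The
Cauchy--Schwarz inequality then gives
\[
 \sum_v\ell_v^2\le\Xi_n\sum_v(nm_v)^{1/2}\le2\Xi_n^{3/2}n^{15/8}.
\]
The error in \eqref{132} is therefore negligible. The same lemma gives, for
$a>0$,
\begin{equation}\label{squares}
 \sum_{v:\,m_v\le an}m'_v(\ell''_v)^2
 =\sum_u\ \sum_{v:\,u\in T'_v,\ m_v\le an}(\ell''_v)^2\le\Xi_nn^2a^{1/4}.
\end{equation}
With $a=1$, this proves the last claim.

There are at most $1/\eps$ vertices with $m'_v,m''_v>\eps n$, and they lie on
trunks of pieces of size greater than $\eps n$. For all but countably many
$\eps$, the rescaled labels and sizes of their subtrees converge by
Theorem~\ref{Ttree}, with positive limits. Given its label, its size and the
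rest of the tree, $T''_v$ is uniform. By Lemma~\ref{Linv}, the contribution of
these vertices to \eqref{132}, divided by $n^2$, converges to the
corresponding part of \eqref{L132}.

It remains to bound $\sum m'_v(\ell''_v)^2$ over the other vertices. Put
$a:=\eps^{1/20}$. Those with $m_v\le3an$ are covered by \eqref{squares}. For
the rest, the larger subtree has size at least $an$, and the smaller has some
label $i$ and size $b\le\eps n$. Whichever of them is the lower one,
$m'_v(\ell''_v)^2\le\Xi_nn(b+i^2)$. Apply \eqref{spine2} at the root of the
larger subtree. By (P1), Lemma~\ref{Lmass} and \eqref{trunc}, the expected sum
of $b+i^2$ is at most
\[
 Ca^{-5/2}\sum_{N\ge0}\PP^\uparrow(V_N\le n)\cdot(\eps n)^{1/4}\le C\eps^{1/8}n.
\]
After division by $n^2$, both remainders thus tend to 0 in probability as
$n\to\infty$ and then $\eps\to0$. As in the proof of Theorem~\ref{Ttree}, this
gives both the finiteness of \eqref{L132} and the convergence.
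\end{proof}

\section{Proof of Theorem \ref{Tlimit}}\label{Sproof}

By Lemma~\ref{Lgiant}, Theorem~\ref{Ttree} applies to the largest component of
$\bpi_n$, and the other components have total length $O_p(1)$. Since
$\gamma_\ell=1/2$, equations \eqref{hL} and \eqref{lln} give (i). They also
give (ii), with the limit $2\gamma_{\lis}\max\hh$. The maximal size of a block
is $O_p(\sqrt n)$ by Lemma~\ref{Ltail}. By Skorohod's representation theorem
and Lemma~\ref{Lpsi},
\[
 n^{-(3|\gs|+D(\gs))/4}n_\gs(\bpi_n)\dto\Psi_\gs(\hh),\qquad\gs\in\fS_*(132).
\]
An occurrence of 132 lies within one component, so Lemma~\ref{L132conv} covers
$\gs=132$. All these limits hold jointly.

Let $p\ge2$, and condition on the lengths $n_i$ of the components. By
\eqref{small},
\[
 \E(\max h_{\bpi_n})^p\le C_p\,\E\sum_in_i^{3p/4}\le C_pn^{3p/4}.
\]
Similarly, Lemma~\ref{L132conv} and Minkowski's inequality give
$\E\,n_{132}(\bpi_n)^p\le C_pn^{2p}$. We also have $L(\pi)\le1+\max h_\pi$ and
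the bound in Lemma~\ref{Lpsi}. Thus all the normalized variables have bounded
moments of every order, and all mixed moments converge. Comparison with
Theorem~\ref{Tmean}, using Lemma~\ref{Lpos}, shows that
$\gl(\gs)=3|\gs|+D(\gs)$ for $\gs\in\fS_*(132)$.

Two computations remain. Both use $B(y):=(1-1/y)(F(y)-1)$. By \eqref{crit},
$B'=27/32$ at the critical point.

\smallskip
\emph{The constant in \textup{(ii)}.} The old entries of $\pi_T$ avoid 231. A
231-avoiding word consists of its first entry, then the smaller entries, and
then the larger ones. It follows by induction that $\ell(T)-\lis(T)$ is the
number of pairs of consecutive old values that appear in decreasing order.
These pairs have generating function $y^2\Phi_\theta(y,0,y)$, where
$\theta=(21,2)$.

For this type, $S_\theta=zF(y_0)\Phi_\old(y_1,y_2)$. Hence
$(y_2-1)S_\theta=zF(y_0)B(y_2)$ when $y_1=0$. Multiply \eqref{kernel} by
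$y_2-1$ and differentiate in $y_2$ at $y_0=y_2=\eta$, where $J=0$. This yields
\[
 (\eta-1)\bigl(K'(\eta)+\omega'(\eta)\bigr)\Phi_\theta(\eta,0,\eta)
 =zF(\eta)B'(\eta).
\]
Let $z\uparrow1/8$, so that $\eta\uparrow4/3$ and $K'(\eta)\to0$. By
\eqref{crit} and monotone convergence, $\Phi_\theta(\frac43,0,\frac43)=27/32$.
Thus \eqref{gamma} gives
\[
 \gamma_{\lis}=\frac12-\frac16\cdot\frac{16}9\cdot\frac{27}{32}=\frac14.
\]

\smallskip
\emph{The moments \eqref{hmom}.} For $r\le0$, let
$Q(y):=\sum_Tz^{|T|}y^{\ell(T)}\sum_{v\in T}e^{r\dep(v)}$. Decomposition at
the root gives
\[
 \bigl(1-e^r(1-K(y))\bigr)Q(y)+\frac{e^rzy}{y-1}\,Q(1)=F(y)-1.
\]
For $r$ near 0 we thus have $Q(1)=e^{-r}B(Y)/z$, where $Y$ is the root of
$K(Y)=1-e^{-r}$ near $\eta$. Put $r=3\gd^3x$, and write $s^2=\gd^2(1+R)$ at
$Y$. By \eqref{K} and \eqref{Omega},
\[
 R\sqrt{1+R}=-x+O(\gd),\qquad
 e^{-r}B(Y)/z=B(\eta)/z-9\gd^2R+O(\gd^3),
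\]
uniformly for $x$ in a small complex disc. By Lagrange inversion, the solution
of $R\sqrt{1+R}=-x$ has $R^{(p)}(0)=-\Gamma(3p/2-1)/\Gamma(p/2)$. Cauchy's
estimates now give, for $p\ge1$,
\[
 \sum_Tz^{|T|}\sum_{v\in T}\dep(v)^p
 \sim3^{2-p}\,\frac{\Gamma(3p/2-1)}{\Gamma(p/2)}\,\gd^{2-3p}.
\]
On the other hand, by Theorem~\ref{Ttree}, \eqref{small} and \eqref{M}, the
same sum is asymptotic to
\[
 \frac3{2\sqrt\pi}\,\Gamma\Bigl(\frac{3p-2}4\Bigr)\gd^{2-3p}
 \cdot2^p\,\E\int_0^1\hh(x)^p\,dx.
\]
Comparing the two and using the duplication formula, we obtain \eqref{hmom}.
\qed

\section{Further comments}\label{Sfurther}

By reversal, complementation and inversion, the results carry over to the
eight patterns
\[
 1342,\ 1423,\ 2314,\ 2431,\ 3124,\ 3241,\ 4132,\ 4213,
\]
with the same symmetry applied to $\gs$, to the staircase and to the monotone
subsequence.

For patterns $\gs$ that properly contain 132, we have determined the order of
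every moment, but we have not proved a limit law. Remark~\ref{R3142} indicates
why this is a different problem. The optimal derivation of $\gl(3142)$ makes
two cuts while an old entry is present. In the tree, this corresponds to two
macroscopic branch points at distance $O(n^{1/2})$, whereas typical distances
have order $n^{3/4}$. We therefore expect the mean to be carried by rare
permutations. A heuristic calculation, which we have not made rigorous,
suggests that $n_{3142}(\bpi_n)$ is typically $n^{8/3+o(1)}$, although its
mean has order $n^{11/4}$. Finding the typical order for every $\gs$ remains
open.

\end{document}
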